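\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\a{\alpha} \def\g{\gamma}
\def\OO{\mathcal{O}} \def\one{\mathbf{1}}
\def\ord{\operatorname{ord}} \def\rk{\operatorname{rank}}

\begin{document}

\title{Nonabelian quotients and Alexander polynomials of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the twisted Alexander polynomial attached to any nonabelian finite quotient of a link
group vanishes at $(1,\dots,1)$. The proof consists of a count of boundary tori and the
evaluation of one determinant. Together with residual finiteness, this gives a short proof of the
theorem of Silver--Williams and Friedl--Vidussi that twisted Alexander polynomials detect the unknot
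and the Hopf link.
\end{abstract}
\maketitle

%===================================================
\section{The invariants and the main results}

Let $L\subset S^3$ be an oriented link with $m$ components, let $X$ be its exterior and let
$\pi=\pi_1(X)$. The meridians give a basis $t_1,\dots,t_m$ of $H=H_1(X)$, and we write
$\Lambda=\Z[H]=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$. A homomorphism $\a\colon\pi\to S_k$ lets $\pi$ act
on $\Z^k$ by permutation matrices, and so determines a twisted Alexander polynomial
$\Delta_L^\a\in\Lambda$, defined up to a unit (see Section \ref{section:def}). Friedl and Vidussi
\cite{FV07} collect these polynomials into the invariants
\[ \Delta_L^k=\prod_{[\a]}\Delta_L^\a\in\Lambda, \]
where $[\a]$ runs over the finitely many conjugacy classes of homomorphisms $\pi\to S_k$.

An epimorphism $\g\colon\pi\to G$ onto a group of order $k$ gives one such homomorphism, by letting
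$\pi$ act on the set $G$ through left multiplication. Its polynomial is denoted by $\Delta_L^\g$. It
is the polynomial of the regular representation of $G$, and by construction it is one of the factors
of $\Delta_L^k$.

Our purpose is to give a short proof of the main theorem of \cite{FV07}, in the strong form
established there.

\begin{theorem}\label{mainthm}
If $L$ is different from the unknot and from the Hopf link (with either orientation), then there is
an epimorphism $\g\colon\pi\to G$ onto a finite group such that $\Delta_L^\g$ is not a unit of
$\Lambda$. For $k=|G|$ the polynomial $\Delta_L^k$ is not a unit either; in particular
$\Delta_L^k\neq\pm1$.
\end{theorem}

We are aware of three earlier proofs. Silver and Williams \cite{SW06} treated knots, by combining
Lackenby's largeness theorem for cyclic branched covers with Milnor's restrictions on finite groups
acting freely on homology spheres. The proof for links in \cite{FV07} shows that $X$ has infinite
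virtual Betti number, using the geometric decomposition of $X$, the results of
\cite{CLR97,Ko87,Lu88} and the classification of Seifert links. It then applies theorems of Turaev
\cite{Tu01,Tu02} to the Alexander polynomial of a cover. Later, in \cite{FV17}, Friedl and Vidussi
deduced a one--variable version from the detection of the Thurston norm and of fiberedness, which
rests on work of Agol, Wise and others.

In each of these proofs the main effort goes into finding a representation with special properties.
We show that this is unnecessary, because every nonabelian finite quotient works. Write
$\one=(1,\dots,1)$.

\begin{theorem}\label{thm:nonabelian}
Let $L$ be any oriented link and let $\g\colon\pi\to G$ be an epimorphism onto a nonabelian finite
group. Then $\Delta_L^\g(\one)=0$.
\end{theorem}

The reason is that the abelian group of a boundary torus cannot map onto $G$. Hence the $G$--cover
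of $X$ has more boundary tori than $X$, and therefore more second homology. The extra homology makes
a square matrix singular at $\one$, and the determinant of this matrix divides $\Delta_L^\g$ locally
at $\one$. The argument uses only elementary homology theory and linear algebra, and it is the same
for every $m$.

To pass to Theorem \ref{mainthm} we need one nonabelian finite quotient of $\pi$. This comes from
Hempel's theorem that $\pi$ is residually finite \cite{He87}. That theorem depends on Thurston's
hyperbolization of Haken manifolds, which \cite{FV07} also uses, and it is our only deep input. Some
input of this kind is unavoidable: for a nontrivial knot with trivial Alexander polynomial, Theorem
\ref{mainthm} itself implies that a nonabelian finite quotient exists (Proposition
\ref{prop:converse}).

Several ideas below are borrowed. The plan of proving that a polynomial vanishes at $\one$ by means
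of the homology of a finite cover is that of \cite{FV07}. Counting boundary tori is a standard way to
find homology in covers; see for instance \cite{CLR97} and \cite[Section 4]{Mo19}. Square
presentation matrices, and the trivial summand of a permutation representation, both appear in
\cite{SW06}. It is remarked in \cite{FV17} that the detection theorem is plausible because the two
exceptional links are the ones with abelian group. Theorem \ref{thm:nonabelian} turns that remark
into a proof.

Section \ref{section:covers} contains the definitions and the two facts about covers that we need.
The theorems are proved in Section \ref{section:proofs}. Section \ref{section:examples}, on which the
proofs do not depend, gives examples and complements.

%===================================================
\section{Twisted Alexander polynomials and Betti numbers of covers}\label{section:covers}

\subsection{Orders and twisted Alexander polynomials}\label{section:def}
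Let $M$ be a finitely generated module over a Noetherian unique factorization domain (UFD). Choose a
presentation matrix for $M$ with $s$ generators and at least $s$ relations. The \emph{order}
$\ord M$ is the greatest common divisor of its $s\times s$ minors; up to a unit it depends only on
$M$. Three properties follow directly from the definition.
\begin{enumerate}
\item If $M$ is presented by a square matrix $B$, then $\ord M=\det B$.
\item $\ord(M\oplus M')=\ord M\cdot\ord M'$, as one sees from a block diagonal presentation.
\item The order is preserved by localization, since presentations and greatest common divisors are.
\end{enumerate}

For a left $\Z[\pi]$--module $W$ we write $H_*(X;W)$ for the homology of
$C_*(\widetilde X)\otimes_{\Z[\pi]}W$, where $\widetilde X$ is the universal cover. Given
$\a\colon\pi\to S_k$, let $g\in\pi$ act on $\Lambda^k=\Z^k\otimes\Lambda$ by $\a(g)$ on the first
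factor and by multiplication with $[g]\in H$ on the second. The twisted Alexander polynomial,
which goes back to Lin \cite{Li01} and Wada \cite{Wa94}, is defined as in \cite{FV07} by
\[ \Delta_L^\a=\ord H_1(X;\Lambda^k)\in\Lambda. \]
The units of $\Lambda$ are the monomials with coefficient $\pm1$. So the condition
$\Delta_L^\a(\one)=0$ is well defined, and it implies that $\Delta_L^\a$ is not a unit.

\subsection{Boundary tori of finite covers}
For the rest of this section we assume that $\a\colon\pi\to S_k$ is transitive, and we denote by
$X_\a$ the associated connected $k$--fold cover of $X$. The tori of $\partial X_\a$ that lie over a
torus $T\subset\partial X$ correspond to the orbits of $\a(\pi_1(T))$ on $\{1,\dots,k\}$.

\begin{lemma}\label{lem:tori}
If $\a(\pi_1(T))$ is not transitive for some torus $T\subset\partial X$, then $b_2(X_\a)>b_2(X)$.
\end{lemma}

\begin{proof}
By hypothesis $X_\a$ has $n\geq m+1$ boundary tori. The exact sequence
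\[ \Q\cong H_3(X_\a,\partial X_\a;\Q)\longrightarrow H_2(\partial X_\a;\Q)\cong\Q^n
\longrightarrow H_2(X_\a;\Q) \]
gives $b_2(X_\a)\geq n-1\geq m$. On the other hand $b_2(X)=m-1$ by Alexander duality.
\end{proof}

\subsection{Vanishing at $\one$}

\begin{proposition}\label{prop:vanish}
If $b_2(X_\a)>b_2(X)$, then $\Delta_L^\a(\one)=0$.
\end{proposition}

\begin{proof}
Split the permutation representation as $\Q^k=\Q\oplus V$, where $\Q$ is the line of constant
vectors and $V$ consists of the vectors with coordinate sum zero. Then
\[ H_*(X_\a;\Q)\cong H_*(X;\Q^k)=H_*(X;\Q)\oplus H_*(X;V). \]
As $X_\a$ is connected and $b_2(X_\a)>b_2(X)$, we obtain
\begin{equation}\label{eq:V}
H_0(X;V)=0\qquad\text{and}\qquad H_2(X;V)\neq0.
\end{equation}

We work over the localization
\[ \OO=\{f/g \mid f,g\in\Lambda,\ g(\one)\neq0\}. \]
This is a local Noetherian UFD containing $\Q$, and the map onto its residue field $\Q$ is evaluation
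at $\one$. Since $\partial X$ is nonempty and consists of tori, $X$ is homotopy equivalent to a
finite $2$--complex $Y$ with $\chi(Y)=\frac12\chi(\partial X)=0$. The complex
$C_*=C_*(\widetilde Y)\otimes_{\Z[\pi]}(V\otimes_\Q\OO)$ therefore has the form
\[ 0\to C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0\to0, \]
where the $C_i$ are finitely generated free $\OO$--modules and $\rk C_2=\rk C_1-\rk C_0$. Evaluating
at $\one$ turns it into a complex that computes $H_*(X;V)$.

By the first half of \eqref{eq:V}, the map $\partial_1$ is onto after evaluation at $\one$, so it is
onto by Nakayama's lemma. Its kernel $Z$ is then a direct summand of $C_1$. As $\OO$ is local, $Z$
is free, of rank $\rk C_1-\rk C_0=\rk C_2$. Thus $\partial_2\colon C_2\to Z$ is given by a
\emph{square} matrix $B$, which presents $H_1(C_*)$. By the second half of \eqref{eq:V}, the map
$\partial_2$ has a nonzero kernel after evaluation at $\one$. Since $Z$ is a summand of $C_1$, so
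does the matrix $B(\one)$. Hence $\det B(\one)=0$.

Finally, localization is exact and $\OO^k=\OO\oplus(V\otimes_\Q\OO)$, so
\[ H_1(X;\Lambda^k)\otimes_\Lambda\OO\cong H_1(X;\OO)\oplus H_1(C_*). \]
By properties (1)--(3) of orders, $\det B$ divides $\Delta_L^\a$ in $\OO$. Evaluating at $\one$ gives
$\Delta_L^\a(\one)=0$.
\end{proof}

%===================================================
\section{Proof of Theorems \ref{mainthm} and \ref{thm:nonabelian}}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:nonabelian}}
The action of $\pi$ on $G$ by left multiplication is transitive. If $T$ is a torus of $\partial X$,
then $\g(\pi_1(T))$ is abelian, so it is a proper subgroup of $G$ and does not act transitively.
Lemma \ref{lem:tori} and Proposition \ref{prop:vanish} give $\Delta_L^\g(\one)=0$. \qed

\subsection{Proof of Theorem \ref{mainthm}}
We use two standard facts about $3$--manifold groups.

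\begin{theorem}[Hempel \cite{He87}]\label{thm:hempel}
The fundamental group of a compact, orientable, irreducible $3$--manifold with nonempty boundary is
residually finite. That is, each nontrivial element has nontrivial image in some finite quotient.
\end{theorem}

\begin{lemma}[{\cite[Section 6.3]{Ka96}}]\label{lem:abelian}
If $\pi$ is abelian, then $L$ is the unknot or the Hopf link.
\end{lemma}

\begin{proof}
We recall the classical argument. The group $\pi\cong\Z^m$ is not a nontrivial free product, so $L$
is not split. Hence $X$ is irreducible, and aspherical by the Sphere Theorem. Thus $X$ is homotopy
equivalent to the $m$--torus, and $H_3(X)=0$ forces $m\leq2$. If $m=1$, the longitude is
null--homotopic and $L$ is the unknot by Dehn's Lemma. If $m=2$, a boundary torus $T$ generates
$H_2(X)$. So $T\to X\simeq T^2$ has degree $\pm1$ and induces an isomorphism of fundamental groups.
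A compact irreducible $3$--manifold with such a boundary torus is homeomorphic to $T\times I$
\cite[Theorem 10.2]{He76}. The components of $L$ are then the cores of a genus one Heegaard splitting
of $S^3$, so they form the Hopf link.
\end{proof}

Now let $L$ be as in Theorem \ref{mainthm}. If $L$ is split, then $\pi$ is a free product of two link
groups, so it maps onto $\Z*\Z$ and hence onto $S_3$. Otherwise $X$ is irreducible. By Lemma
\ref{lem:abelian} there is a nontrivial commutator in $\pi$, and by Theorem \ref{thm:hempel} it
survives in a finite quotient. In both cases we have an epimorphism $\g\colon\pi\to G$ onto a
nonabelian finite group.

Theorem \ref{thm:nonabelian} gives $\Delta_L^\g(\one)=0$. For $k=|G|$ the polynomial $\Delta_L^\g$ is
a factor of $\Delta_L^k$, so $\Delta_L^k(\one)=0$ as well. Neither polynomial is a unit. \qed

%===================================================
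\section{Examples and complements}\label{section:examples}

Lemma \ref{lem:tori} and Proposition \ref{prop:vanish} also apply to irregular covers. For example,
the trefoil group maps onto $S_3$ with a meridian going to a transposition. The image of the
peripheral subgroup is abelian, so it is generated by this transposition and has two orbits on
$\{1,2,3\}$. The corresponding polynomial must therefore vanish at $t=1$. This agrees with the value
$(t^2-t+1)(t^2-1)$ computed in \cite{SW06}.

The two links excluded from Theorem \ref{mainthm} are true exceptions. As noted in \cite{FV07}, their
universal abelian covers are contractible, so all their twisted Alexander modules vanish. A similar
observation shows that Theorem \ref{thm:nonabelian} is sharp.

\begin{proposition}\label{prop:converse}
Let $K$ be a knot with Alexander polynomial $1$, and let $\g\colon\pi\to G$ be an epimorphism onto a
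finite group. Then $\Delta_K^\g$ is a unit if and only if $G$ is abelian.
\end{proposition}

\begin{proof}
If $G$ is nonabelian, apply Theorem \ref{thm:nonabelian}. Suppose that $G$ is abelian of order $k$,
and let $\widehat X$ be the infinite cyclic cover of $X$. The Alexander module $H_1(\widehat X)$ has
a square presentation matrix whose determinant is a unit, so it is zero. Since $\g$ is trivial on
$\pi_1(\widehat X)=[\pi,\pi]$, Shapiro's lemma gives
$H_1(X;\Lambda^k)\cong H_1(\widehat X)\otimes\Z^k=0$.
\end{proof}

\begin{remark}
Gauge theory can take the place of Theorem \ref{thm:hempel} and Lemma \ref{lem:abelian}. By
Kronheimer and Mrowka \cite{KM04} for knots, and by Xie and Zhang \cite{XZ21} for links, the group of
any link as in Theorem \ref{mainthm} has a representation in $SU(2)$ with nonabelian image. This
image is a finitely generated linear group. It is residually finite by Mal'cev's theorem, and so it
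has a nonabelian finite quotient.
\end{remark}

\begin{remark}
The proof of Proposition \ref{prop:vanish} is unchanged if $\Lambda$ is replaced by $\Z[t^{\pm1}]$,
with every meridian sent to $t$. For the summand $V$ of the regular representation of a nonabelian
finite quotient, it shows that the order of $H_1(X;V[t^{\pm1}])$ vanishes at $t=1$, while the order
of $H_0(X;V[t^{\pm1}])$ does not. So neither the one--variable polynomial nor the quotient of these
two orders is a unit. This recovers the one--variable detection of the unknot and the Hopf link in
\cite[Section 2]{FV17}, without the work of Agol and Wise.
\end{remark}

\begin{thebibliography}{CLR97}

\bibitem[CLR97]{CLR97} D. Cooper, D. D. Long and A. W. Reid, \emph{Essential closed surfaces in
bounded $3$--manifolds}, J. Amer. Math. Soc. 10 (1997), 553--563.

\bibitem[FV07]{FV07} S. Friedl and S. Vidussi, \emph{Nontrivial Alexander polynomials of knots and
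links}, Bull. Lond. Math. Soc. 39 (2007), 614--622; arXiv:math/0606575.

\bibitem[FV17]{FV17} S. Friedl and S. Vidussi, \emph{Twisted Alexander invariants detect trivial
links}, Canad. Math. Bull. 60 (2017), 283--299; arXiv:1306.3487.

\bibitem[He76]{He76} J. Hempel, \emph{$3$--Manifolds}, Ann. of Math. Stud. 86, Princeton Univ. Press,
1976.

\bibitem[He87]{He87} J. Hempel, \emph{Residual finiteness for $3$--manifolds}, in: Combinatorial
group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem[Ka96]{Ka96} A. Kawauchi, \emph{A survey of knot theory}, Birkh\"auser, 1996.

\bibitem[Ko87]{Ko87} S. Kojima, \emph{Finite covers of $3$--manifolds containing essential surfaces
of Euler characteristic $=0$}, Proc. Amer. Math. Soc. 101 (1987), 743--747.

\bibitem[KM04]{KM04} P. B. Kronheimer and T. S. Mrowka, \emph{Dehn surgery, the fundamental group and
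$SU(2)$}, Math. Res. Lett. 11 (2004), 741--754.

\bibitem[Li01]{Li01} X.-S. Lin, \emph{Representations of knot groups and twisted Alexander
polynomials}, Acta Math. Sin. (Engl. Ser.) 17 (2001), 361--380.

\bibitem[Lu88]{Lu88} J. Luecke, \emph{Finite covers of $3$--manifolds containing essential tori},
Trans. Amer. Math. Soc. 310 (1988), 381--391.

\bibitem[Mo19]{Mo19} T. M. Morris, \emph{Some non-abelian covers of knots with non-trivial Alexander
polynomial}, arXiv:1902.06616.

\bibitem[SW06]{SW06} D. S. Silver and S. G. Williams, \emph{Twisted Alexander polynomials detect the
unknot}, Algebr. Geom. Topol. 6 (2006), 1893--1901.

\bibitem[Tu01]{Tu01} V. Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser, 2001.

\bibitem[Tu02]{Tu02} V. Turaev, \emph{Torsions of $3$--dimensional manifolds}, Progr. Math. 208,
Birkh\"auser, 2002.

\bibitem[Wa94]{Wa94} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups},
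Topology 33 (1994), 241--256.

\bibitem[XZ21]{XZ21} Y. Xie and B. Zhang, \emph{On meridian-traceless $SU(2)$--representations of
link groups}, arXiv:2104.04839.

\end{thebibliography}

\end{document}
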